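# The Superradiant Spectrum of Kerr-Einstein-Maxwell-Dilaton-Axion Black Holes: Exact Quantization, Scalar Clouds and the Number of Growing Quasibound States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a neutral scalar field of mass $\mu$ has growing modes on a sub-extremal rotating black hole of Einstein-Maxwell-Dilaton-Axion theory (Kerr-EMDA), the Kerr black hole included. No small-mass or slow-rotation approximation is made. We first replace the confluent Heun polynomial condition by an exact quantization condition. It gives a Rydberg law for the highly excited quasibound states, with a complex quantum defect whose imaginary part is fixed by the amplification factor at $\omega=\mu$. We then classify all scalar clouds and bound the mass $\mu_m$ of the heaviest cloud with azimuthal number $m$. The bound improves Hod's for every $m$, and it is asymptotically exact both for slow rotation and for large $m$. Our main result is that the number of growing states with azimuthal number $m$ equals the number of clouds heavier than the field. The sector $m$ is therefore unstable if and only if $\mu<\mu_m$, and every sub-extremal rotating Kerr-EMDA black hole is unstable for every $\mu>0$. For Kerr, this proves a conjecture of Shlapentokh-Rothman.

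## 1 Introduction

A massive scalar field can be trapped outside a black hole in quasibound states, whose frequencies are complex because the horizon exchanges energy with the field. If the horizon rotates with angular velocity $\Omega$, waves with $0<\omega<m\Omega$ are amplified and a trapped state can grow. This instability has been studied by WKB methods, asymptotic matching and numerical computation for Kerr [1–4], and by matching for the charged rotating black hole of low-energy string theory [5].

Senjaya and Ponglertsakul [6] solved the Klein-Gordon equation on the Kerr-EMDA background [7] in confluent Heun functions and proposed a closed equation for the quasibound frequencies. That equation imposes only one of the two conditions needed for a Heun series to terminate. For the Ernst black hole, Ferreira and Castro [8] found numerically that frequencies obtained in this way violate the boundary conditions. We show in Sect. 5 that the equation of [6] does not give the Kerr-EMDA spectrum.

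Scalar clouds are bound states with the real frequency $\omega=m\Omega$. They are known around Kerr [9,10] and Kerr-Sen [11] black holes. The heaviest cloud is commonly taken to mark the end of the instability. On this assumption, Hod's bound on Kerr cloud masses [12] is read as a stability bound. Richartz, Rosa and Berti [13] found numerically that the heaviest cloud mass divided by $m\Omega$ increases with $m$ and appears to approach Hod's bound, as the WKB spectrum of [14] also suggests. The range of $\mu/\omega$ that Kerr clouds attain as the spin varies is studied in [15].

Less has been proved about the growing states themselves. Beyer [16] excluded them on Kerr for $\mu\ge m\Omega\sqrt{1+2M/r_+}$. Shlapentokh-Rothman [17] constructed Kerr clouds and perturbed them into growing modes, for masses in intervals of unknown length that accumulate at $m\Omega$. He conjectured that a whole interval $(m\Omega,m\Omega+\epsilon)$ consists of unstable masses.

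Here we find the complete set of unstable masses and count the growing states. Let $\mu_{\ell mn}$, with $\ell\ge m\ge1$ and $n\ge0$, be the cloud masses. Let $N_m(\mu)$ be the number of growing states with azimuthal number $m$, counted with multiplicity. We prove that

$$N_m(\mu)=\#\{(\ell,n):\ \mu_{\ell mn}>\mu\}\qquad\text{for every }\mu>0. \tag{1}$$

To our knowledge this is new even for Kerr.

Several of the tools come from earlier work. The energy associated with the horizon generator was used for stability in [16] and for instability in anti-de Sitter space in [18]. Pontryagin spaces were applied to the flat-space Klein-Gordon equation in [19]. The treatment of highly excited states combines quantum defect theory [20], continuation in the complex $r$-plane [21], and an integral transform of Whiting's type [22,23].

The paper proceeds as follows. Sect. 2 describes the background, and Sect. 3 derives the quantization condition and the Rydberg law. Sect. 4 classifies the clouds and bounds their masses. Eq. (1) is proved in Sect. 5, and Sect. 6 concludes. Three technical arguments are given in the appendices.

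## 2 Rotating Black Hole in the EMDA Theory

The Kerr-EMDA metric [6,7] is

$$ds^2=-\Big(1-\frac{2Mr}{\rho^2}\Big)dt^2-\frac{4Mra\sin^2\theta}{\rho^2}\,dt\,d\phi+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2+\frac{A\sin^2\theta}{\rho^2}d\phi^2, \tag{2}$$

where

$$P=r(r-2D)+a^2,\qquad \Delta=P-2Mr,\qquad \rho^2=P-a^2\sin^2\theta,\qquad A=P^2-\Delta a^2\sin^2\theta .$$

The dilaton parameter is $D=-Q^2/2M\le0$, and $D=0$ gives Kerr. We assume throughout that the hole is rotating and sub-extremal, $0<a<M+D$. The zeros of $\Delta$ and the angular velocity of the horizon are

$$r_\pm=M+D\pm\sqrt{(M+D)^2-a^2},\qquad \Omega=\frac{a}{2Mr_+}.$$

We abbreviate

$$x=r-r_+,\quad y=r-r_-,\quad d=r_+-r_-,\quad b=r_--2D=2M-r_+>0,\quad \gamma=\frac{r_-}{r_+}=4M^2\Omega^2 . \tag{3}$$

Outside the horizon $\Delta<P$ and $P>2a^2$, and $A-4M^2r^2=\Delta(\rho^2+2Mr)$. Hence

$$\tfrac12P^2\le A\le P^2,\qquad 0<\frac{2Mar}{A}<\Omega . \tag{4}$$

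## 3 The Klein-Gordon Equation

Put $\psi=e^{-i\omega t+im\phi}u(r,\theta)$ and $q^2=\mu^2-\omega^2$. The equation $(\Box-\mu^2)\psi=0$ becomes $L(\omega)u=0$, with

$$L(\omega)=-\partial_r\Delta\partial_r+\Lambda(a^2q^2)+a^2\omega^2-2am\omega+\mu^2r(r-2D)-\frac{(P\omega-am)^2}{\Delta}, \tag{5}$$

$$\Lambda(\sigma)=-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\frac{m^2}{\sin^2\theta}+\sigma\cos^2\theta .$$

For real $\sigma$ the spheroidal operator $\Lambda(\sigma)$ has simple eigenvalues $\lambda_\ell(\sigma)$, $\ell\ge|m|$. They increase with $\ell$ and with $\sigma$, are analytic near $\sigma=0$, and satisfy $\lambda_\ell(0)=\ell(\ell+1)$.

Completing the square in $\omega$ gives

$$L(\omega)=L_+-w\,(\omega-k)^2,\qquad w=\frac A\Delta,\qquad k=\frac{2Mamr}{A}, \tag{6}$$

where

$$L_+=-\partial_r\Delta\partial_r-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\frac{m^2\rho^4}{A\sin^2\theta}+\mu^2\rho^2$$

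is positive.

Let $dV=\sin\theta\,dr\,d\theta$ on the exterior. Let $\mathcal H=L^2(w\,dV)$, with inner product $\langle\cdot,\cdot\rangle$, and let $X$ be the space of functions for which

$$\|u\|_X^2=\int\Big[\Delta|\partial_ru|^2+|\partial_\theta u|^2+\Big(\frac{m^2}{\sin^2\theta}+r^2\Big)|u|^2\Big]dV$$

is finite. A mode has finite energy when $u\in X\cap\mathcal H$. We define $N_m(\mu)$ as the dimension of the span of all solutions

$$e^{-i\omega t+im\phi}\sum_{j=0}^{J}t^ju_j(r,\theta),\qquad \operatorname{Im}\omega>0,\quad u_j\in X\cap\mathcal H. \tag{7}$$

Separability is not assumed. Appendix A shows that every frequency occurring in (7) is that of a separated quasibound state.

Suppose $L(\omega)u=0$ with $\operatorname{Im}\omega>0$ and $\langle u,u\rangle=1$. Pairing (6) with $u$ gives $\operatorname{Re}\omega=\langle ku,u\rangle$ and $|\omega|^2<\langle k^2u,u\rangle$. Thus $N_0=0$. For $m\ge1$, (4) shows that growing states are superradiant: $\operatorname{Re}\omega>0$ and $|\omega|<m\Omega$. Complex conjugation gives $N_{-m}=N_m$.

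### 3.1 The Radial Equation

Let $u=R(r)S(\theta)$ with $\Lambda(a^2q^2)S=\lambda S$. Partial fractions turn (5) into

$$(\Delta R')'+\Big[-q^2\Delta+2\zeta x+c_0+\frac{d\,\kappa_+^2}{x}-\frac{d\,\kappa_-^2}{y}\Big]R=0, \tag{8}$$

where

$$\kappa_\pm=\frac{2Mr_\pm\omega-am}{d},\qquad \zeta=M(2\omega^2-\mu^2),\qquad c_0=2\zeta r_++4M^2\omega^2+a^2q^2-\lambda .$$

The solution that is ingoing at the horizon is the Frobenius solution $R_H=x^{-i\kappa_+}(1+O(x))$. A *quasibound state* occurs when $\operatorname{Re}q>0$ and $R_H$ decays at infinity. If $\operatorname{Im}\omega>0$, such a state lies in $X\cap\mathcal H$.

For real $\omega$ and $\lambda$ the radial flux is constant. Evaluating it at the horizon gives

$$\operatorname{Im}\big(\Delta\overline{R_H}R_H'\big)=2Mr_+(m\Omega-\omega). \tag{9}$$

The function $Y=\sqrt\Delta\,R$ obeys the normal form

$$Y''+\Big[-q^2+\frac{2\zeta}{r}+O(r^{-2})\Big]Y=0, \tag{10}$$

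whose coefficient is analytic for $|r|>r_+$. We write $\nu=\zeta/q$ for the Coulomb parameter.

### 3.2 Quasibound States in Extreme Regions

Fix $\mu>0$, an integer $m$, and a branch $\lambda=\lambda_\ell(a^2q^2)$. Let $q$ range over a small sector

$$\Sigma=\{0<|q|<q_0,\ |\arg q|<\pi/4\},$$

and take $\omega=\sqrt{\mu^2-q^2}$ close to $\mu$.

As $q\to0$, the outer turning point of (10) moves to infinity along the positive axis. On the negative axis the Coulomb term is repulsive and there is no distant turning point, so we construct a reference solution there.

Appendix B shows that, for a fixed large $r_0$, there is a unique solution $G$ that is bounded as $r\to-\infty$ and has $G(-r_0)=1$. It is holomorphic in $q\in\Sigma$, continuous up to $q=0$, and real for real $q$. Let $G_+$ and $G_-$ be its continuations to $r>r_+$ through the upper and lower half planes.

We use the standard result for an irregular singular point of rank one [24, Ch. 7]: the asymptotic form of a recessive solution holds up to, but not including, an angle $3\pi/2$ on either side of its direction of fastest decay. For $q\in\Sigma$, the form $G\sim c\,e^{qr}(-r)^{-\nu}$ therefore holds for $|\arg(-r)|\le\pi$. Consequently

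$$G_\pm\sim c\,e^{\pm i\pi\nu}e^{qr}r^{-\nu}\qquad(r\to+\infty). \tag{11}$$

At $q=0$ the same result applies in the variable $\sqrt{-r}$. It gives $G\sim c\,(-r)^{1/4}e^{-\sqrt{-8\zeta r}}$ with $c$ real and nonzero, and so

$$G_\pm\sim c\,e^{\mp i\pi/4}r^{1/4}e^{\pm i\sqrt{8\zeta r}}\qquad(r\to+\infty). \tag{12}$$

Thus at $q=0$ the solution $G_+$ is outgoing and $G_-$ is incoming. They are independent there, and by continuity they are independent on $\Sigma$ if $q_0$ is small. We can therefore write

$$\sqrt\Delta\,R_H=C_{\rm out}(q)\,G_++C_{\rm in}(q)\,G_- .$$

For real $q\ge0$ we have $G_-=\overline{G_+}$. The constant $j=\operatorname{Im}(\overline{G_+}G_+')$ is positive at $q=0$ by (12), and hence for small $q$. Eq. (9) becomes

$$j\,\big(|C_{\rm out}|^2-|C_{\rm in}|^2\big)=2Mr_+(m\Omega-\omega). \tag{13}$$

Appendix C proves that neither $C_{\rm in}(0)$ nor $C_{\rm out}(0)$ vanishes. After shrinking $q_0$, a branch of

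$$\delta(q)=\frac1{2\pi i}\log\Big(-\frac{C_{\rm in}(q)}{C_{\rm out}(q)}\Big)$$

is therefore holomorphic on $\Sigma$ and continuous at $0$. We put

$$\delta_{\ell m}=\delta(0),\qquad Z_{\ell m}=\Big|\frac{C_{\rm out}(0)}{C_{\rm in}(0)}\Big|^2-1 .$$

The number $Z_{\ell m}$ is the amplification factor at the threshold $\omega=\mu$. By (13) it has the sign of $m\Omega-\mu$.

### 3.3 Energy Quantization

By (11), the growing parts cancel in $e^{-i\pi\nu}G_+-e^{i\pi\nu}G_-$. This nonzero combination is therefore the decaying solution. It is proportional to $\sqrt\Delta R_H$ exactly when $e^{2\pi i\nu}=-C_{\rm in}/C_{\rm out}$. For $q\in\Sigma$, the exact quantization condition is thus

$$\frac{M(2\omega^2-\mu^2)}{\sqrt{\mu^2-\omega^2}}=n+\delta(q),\qquad n\in\mathbb Z . \tag{14}$$

To solve it, invert $\nu=M(\mu^2-2q^2)/q$:

$$q(\nu)=\frac{\sqrt{\nu^2+8M^2\mu^2}-\nu}{4M},\qquad \omega=\mu-\frac{M^2\mu^3}{2\nu^2}+O(\nu^{-4}). \tag{15}$$

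The second expansion is a convergent series in $\nu^{-2}$ with real coefficients.

On the disc $|\nu-n-\delta_{\ell m}|\le\frac14$, we have $q(\nu)\in\Sigma$ for large $n$, and $\delta(q(\nu))\to\delta_{\ell m}$ uniformly as $n\to\infty$. Rouché's theorem gives exactly one root $\nu_n$ of (14) in this disc, and $\nu_n=n+\delta_{\ell m}+o(1)$. By (15), the corresponding frequency satisfies

$$\operatorname{Im}\omega_n=M^2\mu^3n^{-3}(1+o(1))\operatorname{Im}\nu_n .$$

If $\mu\ne m\Omega$, then $\operatorname{Im}\nu_n$ has the sign of $Z_{\ell m}$ for large $n$.

If $\mu=m\Omega$, then $\delta_{\ell m}$ is real. For real $q>0$ we have $\omega<m\Omega$, so $\operatorname{Im}\delta(q)>0$ by (13). Consider the functions

$$\nu-n-(1-\tau)\,\delta(q(\nu))-\tau\big(\delta_{\ell m}+\tfrac i8\big),\qquad0\le\tau\le1,$$

on the upper half of the disc. They do not vanish on the diameter, where their imaginary part is negative. For large $n$ they do not vanish on the arc either. There is one zero inside at $\tau=1$, hence one at $\tau=0$, so $\operatorname{Im}\nu_n>0$.

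We have proved the following.

**Theorem 1.** *For every $\mu>0$, $m$ and $\ell\ge|m|$, and every sufficiently large $n$, there is a quasibound state with frequency*

$$\omega_n=\mu-\frac{M^2\mu^3}{2(n+\delta_{\ell m})^2}+o(n^{-3}),\qquad \operatorname{Im}\delta_{\ell m}=\frac1{4\pi}\ln(1+Z_{\ell m}). \tag{16}$$

*These states grow if $\mu\le m\Omega$ and decay if $\mu>m\Omega$.*

There is no restriction on $M\mu$. To leading order, (16) says that the intensity is multiplied by $1+Z_{\ell m}$ in each Kepler period $2\pi n^3/(M^2\mu^3)$.

## 4 Scalar Cloud

From now on $m\ge1$ and $\omega_c=m\Omega$. A cloud is a quasibound state of real frequency. Its flux vanishes at infinity, so (9) forces $\omega=\omega_c<\mu$. In this section $q=\sqrt{\mu^2-\omega_c^2}>0$.

### 4.1 The Cloud Spectrum

Since $P\omega_c-am=\omega_c(\Delta+2Mx)$, the quadratic form of $L(\omega_c)$ is

$$E[u]=\int\Big[\Delta|\partial_ru|^2+|\partial_\theta u|^2+\Big(\frac{m^2}{\sin^2\theta}+q^2\rho^2-\omega_c^2W\Big)|u|^2\Big]dV,\qquad W=2Mr+4M^2\frac xy . \tag{17}$$

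Without the $W$ term this form is equivalent to $\|u\|_X^2$. The $W$ term is compact on $X$ by Appendix A. Hence $E$ has a finite-dimensional kernel $\mathcal N$ and a finite number $n_-$ of negative directions.

Expanding $u$ in the orthonormal eigenfunctions of $\Lambda(a^2q^2)$ splits $E$ into the radial forms

$$E_\ell[R]=\int_{r_+}^\infty\big(\Delta|R'|^2+U_\ell|R|^2\big)dr,\qquad U_\ell=\lambda_\ell(a^2q^2)+q^2r(r-2D)-\omega_c^2W. \tag{18}$$

Each has discrete spectrum in $L^2(dr)$. At the horizon one solution of the eigenvalue equation is analytic. The other is logarithmic and lies outside the form domain. The eigenvalues $e_{\ell0}(q)<e_{\ell1}(q)<\cdots$ are therefore simple, and a cloud exists exactly when one of them is zero.

By the min-max principle, $e_{\ell n}(q)$ is continuous and strictly increasing in $q$, and strictly increasing in $\ell$. It tends to $+\infty$ as $q\to\infty$.

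It is negative for small $q$. To see this, take $n+1$ fixed bump functions of $qr$ with disjoint supports. In their Rayleigh quotients, $-\omega_c^2W$ contributes at most $-\mathrm{const}/q$, while all other terms stay bounded as $q\to0$.

Each $e_{\ell n}$ thus has exactly one zero $q_{\ell mn}>0$, and the complete list of cloud masses is

$$\mu_{\ell mn}=\sqrt{m^2\Omega^2+q_{\ell mn}^2},\qquad \ell\ge m,\quad n\ge0 .$$

They decrease strictly with $\ell$ and with $n$. Counting the negative eigenvalues gives

$$n_-=\#\{(\ell,n):\mu_{\ell mn}>\mu\}\qquad(\mu>m\Omega). \tag{19}$$

Since $n_-$ is finite, the masses accumulate only at $m\Omega$. We write $\mu_m=\mu_{mm0}$ and $q_m=q_{mm0}$ for the heaviest cloud.

### 4.2 The Heaviest Cloud

Define

$$h_1=\sqrt{1-\frac{r_-}{r_+}},\qquad h_2=\sqrt{1-\frac{r_-}{2M}},\qquad g=\frac{2M\Omega^2}{h_1+h_2}.$$

Then $0<h_1<h_2<1$. From (3) we have $h_2^2-h_1^2=2M\Omega^2b$, so

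$$bg+h_1=h_2,\qquad bg^2+2h_1g=2M\Omega^2 . \tag{20}$$

Also $y-\gamma x=h_1^2r$ and $r-2D=y+b$. The potential in (18) can therefore be written as

$$U_m=\lambda_m-m^2+r\,\frac{(qy-mh_1)^2}{y}-rC,\qquad C=2M\omega_c^2-bq^2-2mh_1q . \tag{21}$$

**Upper bound.** Let $f=q-mh_1/y$. Expanding $\int\Delta|R'+fR|^2dr\ge0$ and integrating by parts gives

$$\int\Big[\Delta|R'|^2+x\frac{(qy-mh_1)^2}{y}|R|^2\Big]dr\ge\int\big[q(x+y)-mh_1\big]|R|^2dr .$$

Since $x<r$ and $\lambda_m\ge m(m+1)$, it follows that

$$E_m[R]\ge\int\big[m(1-h_1)+q(x+y)-rC\big]|R|^2dr . \tag{22}$$

Now take $q=\eta\,mg$ with $\eta=m/(m+1)$. By (20) and $m(1-\eta)=\eta$,

$$C=q\big[(1+\eta)bg+2h_1\big]<2qh_2 .$$

The bracket in (22) is affine in $r$, with slope $2q-C>0$. Since $d=h_1^2r_+$ and $q<mg$, its value at $r_+$ exceeds

$$m\big[1-h_1-gr_+(2h_2-h_1^2)\big].$$

This quantity is nonnegative. Indeed, $2M\ge r_++r_-=(2-h_1^2)r_+$, and so

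$$gr_+(2h_2-h_1^2)\le\frac{\gamma}{h_1+h_2}\cdot\frac{2h_2-h_1^2}{2-h_1^2}\le\frac{\gamma h_2}{h_1+h_2}\le\frac\gamma{1+h_1}=1-h_1 .$$

Hence $e_{m0}(q)>0$, which means $q_m<\eta\,mg$.

**Large $m$.** Take $q=mg'$ with $0<g'<g$. The trial function $\sin^m\theta$ gives

$$\lambda_m\le m(m+1)+\frac{a^2q^2}{2m+3}=m^2+O(m).$$

Therefore, locally uniformly in $r$,

$$\frac{U_m}{m^2}\to r\Big[g'^2(y+b)+\frac{h_1^2}y-2M\Omega^2\Big].$$

By (20) this limit is negative at $y=h_1/g$. That point lies outside the horizon, because $gh_1r_+<1$. A fixed bump function near it makes $E_m$ negative for large $m$. Hence $q_m/m\to g$.

**Slow rotation.** Fix $M$, $D$ and $m$, and let $a\to0$, so that $h_1,h_2\to1$. Take $q=cM\omega_c^2/(m+1)$ with $0<c<1$, and $R=\chi(qr)$ with real $\chi\in C_c^\infty(0,\infty)$. Then

$$qE_m[R]\to\int_0^\infty\Big[s^2\chi'^2+\Big(m(m+1)+s^2-\frac{2(m+1)}cs\Big)\chi^2\Big]ds .$$

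For $\chi=s^me^{-s}$ this integral vanishes at $c=1$ and is negative for $c<1$. It stays negative after a suitable cutoff of $\chi$. Together with the upper bound, this gives $q_m\sim M\omega_c^2/(m+1)$.

**Monotonicity.** The space $X$ is the same for all $m\ge1$. At fixed $q/m$, the form $E/m^2$ in (17) depends on $m$ only through a factor $m^{-2}$ on the derivative terms. The heaviest cloud of the sector $m$ is thus a negative direction for the sector $m+1$ at the same value of $q/m$. Hence $q_m/m$ increases strictly.

These four steps prove the following.

**Theorem 2.** *The heaviest cloud satisfies*

$$0<\sqrt{\mu_m^2-m^2\Omega^2}<\frac{2M\,m^2\Omega^2}{(m+1)(h_1+h_2)} . \tag{23}$$

*The ratio of the two sides of the second inequality tends to $1$ as $m\to\infty$, and also as $a\to0$. The ratio $\mu_m/(m\Omega)$ increases strictly with $m$ to the limit*

$$F=\sqrt{1+\frac{\gamma}{(h_1+h_2)^2}}<\sqrt3 .$$

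The last inequality follows from $h_2^2>1/2$.

For $D=0$, $F$ is Hod's function, and his bound [12] reads $\mu_m^2/(m\Omega)^2-1<F^2-1$. Eq. (23) multiplies its right side by $m^2/(m+1)^2$, which is $1/4$ for the dominant mode. For example, at $a=0.9M$ and $m=1$, Table I of [12] gives the numerical value $\mu_1/\Omega\approx1.015$ and the bound $1.072$. Eq. (23) gives $1.018$.

Theorem 2 also proves the monotonicity and the limit observed in [13]. Since $F\to\sqrt3$ at extremal Kerr, the older bound $\sqrt2\,m\Omega$ of [25] cannot hold for all spins and all $m$; compare [14,15].

## 5 Superradiance and the Number of Growing States

For $\mu\le m\Omega$, the left side of (1) is infinite by Theorem 1, and the right side is infinite by Sect. 4.1. It remains to prove $N_m(\mu)=n_-$ for $\mu>m\Omega$.

We work in the frame that rotates with the horizon. There the conserved energy has only finitely many negative directions. The horizon admits no finite-energy state of real frequency, and we show that this forces each negative direction to produce a growing state.

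### 5.1 The Corotating Energy Space

Write $\omega=\omega_c+\varpi$, $H=w^{-1}L(\omega_c)$ and $B=\omega_c-k$. By (4), $B$ is real and bounded. Eq. (6) becomes

$$w^{-1}L(\omega)=H-2\varpi B-\varpi^2 . \tag{24}$$

For $\psi=e^{im\phi-i\omega_ct}v(t,r,\theta)$ and $p=i\partial_tv$, the field equation reads $i\partial_tp=Hv-2Bp$.

Let $[u]$ denote the class of $u$ modulo the kernel $\mathcal N$, which is trivial unless $\mu$ is a cloud mass. We equip $\mathcal E=(X/\mathcal N)\oplus\mathcal H$ with the Hermitian form

$$\big\{([u],p),([u'],p')\big\}=E(u,u')+\langle p,p'\rangle .$$

Since $E$ is a compact perturbation of a Hilbert norm, $\mathcal E$ is the orthogonal sum of a Hilbert space and a negative definite space of dimension $n_-$. In other words, it is a *Pontryagin space* of index $n_-$.

The evolution is generated by

$$\mathcal A([u],p)=([p],\,Hu-2Bp),$$

defined on the pairs with $p\in X\cap\mathcal H$ and $Hu\in\mathcal H$, where $Hu$ is taken in the sense of distributions.

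We claim that $\mathcal A$ is self-adjoint. The $B$ term is bounded and symmetric, so it suffices to treat the operator $\mathcal A_0$ obtained by omitting it. Let $\mathcal D$ be the smooth functions of compact support in $(r_+,\infty)\times(0,\pi)$. By Appendix A, $\mathcal D$ is dense in $X$ and in $X\cap\mathcal H$.

*Symmetry.* By density, $E(u,p)=\langle Hu,p\rangle$ whenever $u\in X$, $Hu\in\mathcal H$ and $p\in X\cap\mathcal H$. Hence $\mathcal A_0$ is symmetric.

*Dense domain.* By the Fredholm alternative, $[u]\mapsto E(u,\cdot)$ is an isomorphism from $X/\mathcal N$ onto the functionals on $X$ that annihilate $\mathcal N$. The functionals $\langle\varphi,\cdot\rangle$ with $\varphi\in\mathcal D$ are dense in the dual of $X$, since they separate points. Let $\mathcal D_0$ consist of those $\varphi$ whose functional annihilates $\mathcal N$. As $\mathcal N$ is finite-dimensional, these functionals are dense in its annihilator. So $Hu=\varphi$ is solvable for every $\varphi\in\mathcal D_0$, and the solutions are dense in $X/\mathcal N$. Also $\mathcal D$ is dense in $\mathcal H$.

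*The adjoint.* Suppose the adjoint of $\mathcal A_0$ maps $([u'],p')$ to $([u''],p'')$. This means that

$$E(p,u')+\langle Hu,p'\rangle=E(u,u'')+\langle p,p''\rangle$$

for all $([u],p)$ in the domain. Taking $u=0$ and $p\in\mathcal D$ gives $Hu'=p''\in\mathcal H$. Taking $p=0$ and $Hu=\varphi\in\mathcal D_0$ gives $\langle\varphi,p'-u''\rangle=0$ for all $\varphi\in\mathcal D_0$, so $p'-u''\in\mathcal N$. Hence $p'\in X\cap\mathcal H$ and $[p']=[u'']$. The adjoint thus coincides with $\mathcal A_0$, which proves the claim.

### 5.2 Counting the States

*The operator $\mathcal A$ has no real eigenvalue.* Let $([u],p)$ be an eigenvector with real eigenvalue $\varpi$, so that $[p]=\varpi[u]$ and $Hu-2Bp=\varpi p$. Then $Hp=\varpi Hu$, and (24) gives $L(\omega_c+\varpi)p=0$ with $p\in X\cap\mathcal H$. Appendix A shows that this forces $p=0$. Then $Hu=0$, so $[u]=0$. This argument includes $\varpi=0$: a cloud does not vanish at the horizon and is not in $\mathcal H$.

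*The growing states are the root vectors of $\mathcal A$.* Let $\mathcal L$ be the span of the eigenvectors and generalized eigenvectors with $\operatorname{Im}\varpi>0$. A solution (7) determines the vector $([v],i\partial_tv)|_{t=0}\in\mathcal L$.

Conversely, a vector of $\mathcal L$ evolves as an exponential polynomial $([u](t),p(t))$ with $p(t)\in X\cap\mathcal H$. Since its exponents are nonzero, $i\partial_tv=p$ has a unique exponential polynomial solution $v$ with those exponents. It satisfies $[v]=[u]$ and solves the field equation. Hence $N_m(\mu)=\dim\mathcal L$.

*Upper bound.* Root vectors of a symmetric operator with eigenvalues $\varpi_1\ne\overline{\varpi_2}$ are orthogonal. The form $\{\cdot,\cdot\}$ therefore vanishes on $\mathcal L$. So $\mathcal L$ meets the positive summand of $\mathcal E$ only in zero, and $\dim\mathcal L\le n_-$.

*Lower bound.* We use Pontryagin's invariant subspace theorem [26; 27, Ch. IX]. It states that a self-adjoint operator in a Pontryagin space of index $n_-$ has a nonpositive invariant subspace of dimension $n_-$, contained in its domain, on which all eigenvalues satisfy $\operatorname{Im}\varpi\ge0$. Since $\mathcal A$ has no real eigenvalue, this subspace lies in $\mathcal L$. Hence $\dim\mathcal L\ge n_-$.

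Combining the two bounds with (19) gives the main result.

**Theorem 3.** *On every Kerr-EMDA black hole with $D\le0$ and $0<a<M+D$, for all $m\ge1$ and $\mu>0$,*

$$N_m(\mu)=\#\{(\ell,n):\mu_{\ell mn}>\mu\}.$$

*In particular:*

| Field mass | Number of growing states in the sector $m$ |
|---|---|
| $0<\mu\le m\Omega$ | infinite |
| $m\Omega<\mu<\mu_m$ | finite and at least one |
| $\mu\ge\mu_m$ | zero |

### 5.3 Consequences

For $\mu>\mu_m$ the space $\mathcal E$ is a Hilbert space and $e^{-it\mathcal A}$ is unitary. Every solution in the sector then stays bounded in $X\oplus\mathcal H$. Eq. (23) is therefore a stability bound for the evolution itself, as well as a bound on cloud masses.

Since $\mu_m$ increases with $m$ and $m\Omega<\mu_m<m\Omega F$, the unstable sectors for a given $\mu>0$ are exactly those with $|m|\ge m_*$, where

$$m_*=\min\{m\ge1:\mu_m>\mu\},\qquad \frac{\mu}{\Omega F}<m_*\le\Big\lceil\frac\mu\Omega\Big\rceil .$$

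Thus no positive mass is stable on a sub-extremal rotating hole. For $D=0$, Theorem 3 proves the conjecture of [17], with the optimal value $\epsilon=\mu_m-m\Omega$.

Finally, we compare with [6]. In our notation its frequency equation is

$$\nu=n-i(\kappa_++\kappa_-),\qquad n=1,2,\dots \tag{25}$$

This has the form of (14), with a different defect that does not depend on $\ell$. It fails in two ways.

First, at $\omega=m\Omega<\mu$ it reads $\nu=n+2iM\omega$, while $\nu$ is real. It therefore has no exact cloud solution, although there are infinitely many clouds.

Second, the Rouché argument of Sect. 3.3 shows that its roots at large $n$ grow whenever $\kappa_++\kappa_-<0$ at $\omega=\mu$, that is, for $\mu<2m\Omega/(1+\gamma)$. It thus predicts infinitely many growing states for $m\Omega<\mu<2m\Omega/(1+\gamma)$. By Theorem 3 there are only finitely many.

## 6 Conclusions

We have determined the unstable masses of a neutral scalar field on every sub-extremal rotating Kerr-EMDA black hole. In each azimuthal sector the growing states are exactly as numerous as the clouds heavier than the field. The heaviest cloud is therefore the exact boundary of the instability. Its mass obeys (23), which sharpens Hod's Kerr bound and extends it to $D<0$.

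The exact condition (14) replaces the polynomial condition near the threshold $\omega=\mu$. It gives the frequencies and growth rates (16) of the highly excited states at any coupling.

The defect $\delta_{\ell m}$ and the cloud masses are characterized exactly, but not in closed form. Theorem 3 counts the growing states without giving the growth rates of the low-lying ones. The proofs use a non-degenerate horizon, so the extremal case remains open, as does the extension to charged fields.

## Appendix A. Function Spaces and Separation of Variables

**Density.** We cut off a function $u\in X$ near each boundary and then mollify.

- A cutoff at $r\sim1/\epsilon$ costs at most a constant times the tail of $\|u\|_X^2$.
- For $m\neq0$ the same holds for a cutoff within $\epsilon$ of the poles, because of the weight $1/\sin^2\theta$. For $m=0$ the poles are treated as in the last item.
- If $u\in X\cap\mathcal H$, a cutoff at $x\sim\epsilon$ costs at most a constant times $\int_{x<2\epsilon}|u|^2x^{-1}dV$, plus the tail of $\|u\|_X^2$. Both tend to zero.
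- For general $u\in X$, first truncate its values to make it bounded. A cutoff linear in $\ln x$ on $\epsilon^2<x<\epsilon$ then has a derivative term of size $O(1/|\ln\epsilon|)$.

Hence $\mathcal D$ is dense in $X$ and in $X\cap\mathcal H$.

**Compactness.** Let $m\ge1$. For small $x$, the Cauchy-Schwarz inequality in $r$ gives

$$\int_0^\pi|u|^2\sin\theta\,d\theta\le\mathrm{const}\,(1+|\ln x|)\,\|u\|_X^2 .$$

So the part of $\int r|u|^2dV$ near the horizon is uniformly small on the unit ball of $X$. The parts near infinity and near the poles are uniformly small because of the weights $r^2$ and $1/\sin^2\theta$. Rellich's theorem on the remaining region shows that $X$ embeds compactly in $L^2(r\,dV)$. Since $W=O(r)$, the $W$ term in (17) is compact.

**Separation.** Let $0\ne u\in X\cap\mathcal H$ solve $L(\omega)u=0$ with $\operatorname{Im}\omega\ge0$. The operator $\Lambda(a^2q^2)$ is a bounded perturbation of a self-adjoint operator whose resolvent is of trace class. By Keldysh's theorem [28, Ch. V], the root vectors of such an operator are complete.

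There is therefore a Jordan chain $S_0,S_1,\dots$, with eigenvalue $\lambda$, and a smallest $j$ for which

$$R(r)=\int_0^\pi u\,S_j\sin\theta\,d\theta$$

is not identically zero. The operator $\Lambda$ is symmetric for this bilinear pairing, and the integral with $S_{j-1}$ vanishes. Hence $R$ solves (8). By (4),

$$\int_{r_+}^\infty\frac{P^2}{\Delta}|R|^2dr<\infty . \tag{26}$$

If $\omega$ is real, then near the horizon a nonzero solution of (8) behaves as $c_1x^{i\kappa_+}+c_2x^{-i\kappa_+}$, or as $c_1+c_2\ln x$ when $\kappa_+=0$, with $(c_1,c_2)\ne(0,0)$. Both contradict (26). So no such $u$ exists for real $\omega$.

If $\operatorname{Im}\omega>0$, then $\operatorname{Im}\kappa_+>0$ and we can take $\operatorname{Re}q>0$. Eq. (26) selects $R_H$ at the horizon and the decaying solution at infinity. Thus $RS_0$ is a quasibound state.

## Appendix B. The Solution on the Negative Axis

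For $r<-r_+$, Eq. (10) reads $Y''=TY$ with

$$T=q^2+\frac{2\zeta}{|r|}+O(r^{-2}).$$

On the closure of $\Sigma$ we have $\operatorname{Re}q^2\ge0$, and $\zeta$ is close to $M\mu^2>0$. We can therefore choose $r_0$, independent of $q$, such that $\operatorname{Re}T>0$ for $r\le-r_0$. There

$$(|Y|^2)''=2|Y'|^2+2\operatorname{Re}T\,|Y|^2\ge0,$$

so $|Y|^2$ is convex.

**Uniqueness.** A bounded convex function on $(-\infty,-r_0]$ is nondecreasing. So a bounded solution that vanishes at $-r_0$ is zero.

**Existence.** By convexity, for each $r_1>r_0$ there is a unique solution with $Y(-r_1)=0$ and $Y(-r_0)=1$. It is holomorphic in $q$ and satisfies $|Y|\le1$ between these points. The differential equation then bounds its derivatives on compact sets. As $r_1\to\infty$, every subsequential limit is a bounded solution with $Y(-r_0)=1$. By uniqueness the whole family converges, and its limit is $G$.

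**Dependence on $q$.** Vitali's theorem shows that $G$ is holomorphic on $\Sigma$. Since $|G|\le1$, the same compactness and uniqueness argument shows that $G$ and $G'$ are continuous as $q\to0$. Uniqueness also makes $G$ real for real $q$. Continuation along fixed compact paths preserves holomorphy and continuity in $q$.

## Appendix C. The Connection Coefficients at Threshold

At $q=0$ all coefficients of (8) are real and $\zeta>0$. Suppose that $C_{\rm in}(0)=0$ or $C_{\rm out}(0)=0$. After complex conjugation in the second case, there is a solution $R=x^{-i\kappa}(1+O(x))$, with $\kappa=\pm\kappa_+$, such that $\sqrt\Delta R$ is a multiple of $G_+$. By the threshold asymptotics of Sect. 3.2, $R$ and its derivatives decay faster than any power along the ray $x=i\tau$, $\tau\to+\infty$.

Put $R=x^{i\kappa}y^{-i\kappa_-}f(x)$, $s=i(\kappa-\kappa_-)$ and $v(\tau)=f(i\tau)$. Eq. (8) becomes

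$$\tau^2v''+2(1+s)\tau v'-id\,(\tau v'+2i\kappa v)'+\big(2i\zeta\tau+c_0+s+s^2\big)v=0 .$$

Near $\tau=0$, $v$ is $\tau^{-2i\kappa}$ times an analytic function that does not vanish at $0$. In particular, $\tau v'+2i\kappa v\to0$.

The Laplace transform $\hat v(p)=\int_0^\infty e^{-p\tau}v\,d\tau$ therefore produces no boundary terms, and

$$p^2\hat v''+\big[idp^2+2(1-s)p-2i\zeta\big]\hat v'+\big[c_0+s^2-s+id(1-2i\kappa)p\big]\hat v=0 .$$

The function $\Phi=p^{1-s}e^{i(dp/2+\zeta/p)}\hat v$ satisfies the corresponding normal form,

$$\Phi''+\Big[\frac{d^2}4+\frac{d(\kappa+\kappa_-)}p+\frac{c_0-d\zeta}{p^2}+\frac{2\zeta(\kappa-\kappa_-)}{p^3}+\frac{\zeta^2}{p^4}\Big]\Phi=0 .$$

Its coefficient is real for $p>0$, so the flux

$$\operatorname{Im}(\overline\Phi\Phi')=p^2\operatorname{Im}\big(\overline{\hat v}\,\hat v'\big)+\Big[\frac d2p^2-(\kappa-\kappa_-)p-\zeta\Big]|\hat v|^2$$

is constant.

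As $p\to0$, both $\hat v$ and $\hat v'$ stay bounded, because $v$ decays rapidly. The flux tends to $-\zeta|\hat v(0)|^2\le0$.

As $p\to\infty$, Watson's lemma gives $\hat v\sim Kp^{-1+2i\kappa}$ and $\hat v'=O(p^{-2})$. Here $K$ is a nonzero multiple of $\Gamma(1-2i\kappa)$, so $K\ne0$. The flux tends to $d|K|^2/2>0$.

The two limits contradict each other. Hence $C_{\rm in}(0)$ and $C_{\rm out}(0)$ are both nonzero.
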